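\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode,float}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{asm}{Assumption}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\md}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}

\title{Exact simulation of the first-passage event of a subordinator:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
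Gonz\'alez C\'azares, Lin and Mijatovi\'c reduced the exact simulation of the first-passage event of a large class of subordinators to the tempered stable case, with a running time that has moments of all orders and an explicitly bounded mean. We give a short proof of their theorem, after two corrections which we show to be necessary. The main new idea is to run the tempered stable sampler against a random line. The times at which the process creeps over the line serve as the jump times of the compound Poisson component, so no other sampler is needed. A single tail estimate then gives both the mean and the higher moments. The argument also covers the corrected original algorithm.
\end{abstract}

\section{Introduction}\label{sec:intro}

The time at which a subordinator first exceeds a barrier, and its positions just before and at that time, appear in models of ruin and of queues and in probabilistic solutions of time-fractional equations. Monte Carlo methods for such problems need a sampler with no bias and a controlled cost. Such a sampler is the subject of the main theorem of Gonz\'alez C\'azares, Lin and Mijatovi\'c~\cite[Thm~2.1]{GLM}. It asserts that, given a black box for the tempered stable case, their algorithm is exact, its running time has moments of all orders, and the mean obeys an explicit bound.

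This paper gives a short proof of that theorem. The statement printed in~\cite{GLM} is false in two respects.\footnote{All references to~\cite{GLM} are to the arXiv version of June 2023. We have not examined any other version.} The subroutine~\cite[Alg.~2]{GLM} is biased, and the bound lacks an additive term~$1$. Appendix~\ref{app} gives a counterexample for each. Theorem~\ref{thm:main} below is the statement with these two points corrected and no added hypothesis. We prove it for the algorithm of~\cite{GLM} and for a simpler one, which satisfies a better bound.

\subsection{Structure of Algorithm~\ref{alg:main}}

Fix $\alpha\in(0,1)$, $\vartheta>0$, $q\ges0$ and $r\in(0,\infty]$. Let $Z$ be a driftless subordinator with L\'evy measure
\begin{equation}\label{eq:levy}
\nu_Z=\nu_q|_{(0,r]}+\lambda_r,\qquad\text{where}\quad
\nu_q(\md x):=\vartheta\me^{-qx}x^{-\alpha-1}\md x
\end{equation}
and $\lambda_r$ is a measure on $(0,\infty)$ of finite mass $\Lambda_r$. A \emph{boundary} is a non-increasing absolutely continuous function $g:[0,\infty)\to[0,\infty)$ with $g(0)>0$. For a subordinator $X$, write
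\[
\tau_g^X:=\inf\{t>0:X_t>g(t)\},\qquad
\chi_g^X:=\big(\tau_g^X,X_{\tau_g^X-},X_{\tau_g^X}\big).
\]
The task is to sample $\chi_c^Z$ for a given boundary $c$, with $c_0:=c(0)$. We can sample $\chi_g^S$, where $S$ is the driftless tempered stable subordinator with L\'evy measure $\nu_q$.

The process $Z$ is obtained from $S$ by deleting the jumps larger than $r$ and inserting new jumps at rate $\Lambda_r$. Deletion is easy: if the boundary is capped below $r$, every large jump is a crossing and is therefore reported. Insertion is harder, because it requires the value of $S$ at an independent exponential time, on the event that the boundary has not yet been crossed. In~\cite{GLM} this value comes from a separate sampler for a tempered stable variable conditioned to be small.

We get it from the black box itself. Lower the boundary to the line $t\mapsto c_0(E-\Lambda_rt)$, where $E$ is a standard exponential variable. The process $S$ creeps over this line at rate $\Lambda_r$, independently of its own path. So we insert a jump whenever it creeps over the line. If it jumps over the line, we carry on from where it lands.

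\subsection{Complexity of Algorithm~\ref{alg:main}}

Every pass through the main loop, except the last, either raises $Z$ by a fixed amount or ends at a point of one Poisson process. The number of passes is therefore at most a constant plus the number of these points before $\tau_c^Z$. Chernoff's bound shows that this number has an explicit geometric tail. Minkowski's inequality turns the tail into a bound on every moment of the running time, including the first.

\subsection{Comparison with the literature}

The class~\eqref{eq:levy}, the capping of the boundary, and the device of deleting a large jump and resuming are due to Chi~\cite{Chi}. The black-box formulation, the main loop as we use it, the conditioned sampler and the form of the bound come from~\cite{GLM}. The black box used there is constructed in~\cite{GLM2}. Later work has reduced the cost of the stable case~\cite{Chi2} and built samplers for inverse subordinators and subdiffusions on these algorithms~\cite{BCT}. We know of no other proof of~\cite[Thm~2.1]{GLM}.

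The random line removes the need for~\cite[Sec.~3]{GLM}, and with it for Zolotarev's representation, log-concave sampling and rejection from the stable law. Our tail estimate replaces the lemma on random sums~\cite[Lem.~5.2]{GLM}, the two separate bounds on the number of compound Poisson jumps, and the appeal to exponential moments of passage times. The compensation formula behind~\cite[Lem.~5.1]{GLM} is not needed either.

Our tools are classical. They are the marking of a jump of size $x$ with probability $1-\me^{-ux}$, the construction of a random time from an exponential threshold, and the Laplace transform bound on a passage time, which is also used in~\cite[Lem.~B.1]{GLM}. For creeping of subordinators, see~\cite[Ch.~III]{Bertoin}. We have not seen creeping used before to insert compound Poisson jumps.

\subsection{Organization of this paper}

Section~\ref{sec:result} states the algorithms and the theorem. Section~\ref{sec:line} analyses the random line. Subsections~\ref{sec:exact} and~\ref{sec:cost} complete the proof for the new algorithm, and Subsection~\ref{sec:original} deduces the result for the algorithm of~\cite{GLM}. Appendix~\ref{app} justifies the two corrections.

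\section{Sampling the first-passage event of a subordinator}\label{sec:result}

Let $Y$ be $S$ with its jumps larger than $r$ deleted. Let $Q$ be an independent compound Poisson process with L\'evy measure $\lambda_r$, and take $Z=Y+Q$. Fix $\rho\in(0,1)$ and put
\[
h:=r\rho,\qquad \mK:=\min\{c_0,h\},\qquad \mu:=\nu_q((r,\infty)),\qquad
\psi:=\int_{(0,\infty)}(1-\me^{-x/c_0})\,\nu_Z(\md x).
\]
If $r=\infty$, then $\mu=0$ and $c_0/h=0$.

\begin{asm}[FPTS-Alg]
A subroutine FPTS-Alg samples $\chi_f^S$ for any boundary $f$. Each moment of its running time is bounded uniformly over the boundaries with $f(0)\les\mK$. The bound on the mean is denoted by $\mT_0=\mT_0(\alpha,\vartheta,q,\mK)\ges1$.
\end{asm}

This follows from the assumption in~\cite{GLM}, which asks for a uniform exponential moment. As in~\cite{GLM}, elementary operations, evaluations of $c$ and draws of uniform or exponential variables have constant cost. The cost of a draw from $\lambda_r/\Lambda_r$ has moments of all orders, with bounds that do not depend on the parameters. Every call to a subroutine uses fresh randomness.

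\begin{algorithm}[H]
\caption{Simulation of $\chi_c^Z$}\label{alg:main}
\begin{algorithmic}[1]
\State Set $(T,U,V)\gets(0,0,0)$
\Repeat
\State Set $b(t)\gets\min\{(c(T+t)-V)^+,h\}$ and $(T',U',V')\gets\textsc{Step}(b)$
\State Set $(T,U,V)\gets(T+T',V+U',V+V')$
\Until{$V\ges c(T)$}
\State \Return $(T,U,V)$
\end{algorithmic}
\end{algorithm}

We consider two choices of \textsc{Step}. The first is new.

\begin{algorithm}[H]
\caption{\textsc{Step}$(b)$ via a random line}\label{alg:line}
\begin{algorithmic}[1]
\State Generate $E\sim\Exp(1)$ and set $f(t)\gets\min\{b(t),c_0(E-\Lambda_rt)^+\}$
\State Generate $(T',U',V')\sim\mL(\chi_f^S)$ via FPTS-Alg\label{line:call}
\If{$V'-U'>r$} set $V'\gets U'$\Comment{delete a large jump}\label{line:delete}
\ElsIf{$U'=V'<b(T')$} generate $J\sim\lambda_r/\Lambda_r$ and set $V'\gets U'+J$\Comment{insert a jump}\label{line:insert}
\EndIf
\State \Return $(T',U',V')$
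\end{algorithmic}
\end{algorithm}

The second is the step of~\cite{GLM}.

\begin{algorithm}[H]
\caption{\textsc{Step}$(b)$ as in~\cite{GLM}}\label{alg:old}
\begin{algorithmic}[1]
\State Generate $(T',U',V')\sim\mL(\chi_b^Y)$ and $D\sim\Exp(\Lambda_r)$, with $D=\infty$ if $\Lambda_r=0$\label{line:Y}
\If{$D\les T'$}
\State Generate $W\sim\mL(Y_D\,|\,Y_D<b(D))$, with $D$ held fixed, and $J\sim\lambda_r/\Lambda_r$\label{line:W}
\State Set $(T',U',V')\gets(D,W,W+J)$
\EndIf
\State \Return $(T',U',V')$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} with this step is~\cite[Alg.~1]{GLM}.\footnote{When $D>T'$, that algorithm reuses $D-T'$ in the next pass. By lack of memory, this is equivalent to a new draw.} Line~\ref{line:W} uses~\cite[Algs~3 and~4]{GLM}, which we recall in Subsection~\ref{sec:original}. Line~\ref{line:Y} calls FPTS-Alg repeatedly until the crossing jump is at most $r$. Here we make our one change: after a larger jump, we delete the jump and \emph{resume} from the point reached, whereas~\cite[Alg.~2]{GLM} restarts from the origin.

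Let $r_0\in[r,\infty]$ be the largest truncation level at which $\nu_Z$ has a representation~\eqref{eq:levy}, and let $\lambda_{r_0}$ be the corresponding finite measure. With $u_0:=1/(1+c_0)$, set
\[
\psi_0:=\int_{(0,\infty)}(1-\me^{-u_0x})\,\lambda_{r_0}(\md x),\qquad
\Upsilon:=\frac12\int_q^{q+u_0}\min\{1/y,r_0,1\}\,\md y .
\]
Evaluating the last integral gives the quantity $\Upsilon(1/(1+c_0),r_0,q)$ of~\cite[Eq.~(2.3)]{GLM}.

\begin{thm}\label{thm:main}
With either Algorithm~\ref{alg:line} or Algorithm~\ref{alg:old} as its step, Algorithm~\ref{alg:main} samples from the law of $\chi_c^Z$. Its running time $\mT$ has moments of all orders, and
\begin{equation}\label{eq:main}
\E[\mT]\les\kappa\left(\frac{\mT_0}{1-\rho^\alpha}+\me^{q\min\{c_0,r\rho\}}\right)
\left(\frac{\Lambda_r}{\psi_0+\vartheta\Upsilon}+\frac{c_0}{r\rho}+1\right).
\end{equation}
With Algorithm~\ref{alg:line} as the step, we have the stronger bound
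\begin{equation}\label{eq:better}
\E[\mT]\les\kappa\,\mT_0\left(\frac{\Lambda_r}{\psi}+\frac{1+c_0/(r\rho)}{1-\rho^\alpha}\right).
\end{equation}
The constant $\kappa$ does not depend on $\alpha$, $\vartheta$, $q$, $r$, $\rho$, $\lambda_r$ or $c$.
\end{thm}

Apart from the term $+1$, the bound~\eqref{eq:main} is~\cite[Eq.~(2.4)]{GLM}. If $c_0\ges r\rho$, that term can be absorbed into $\kappa$. Below, $\kappa$ may change from line to line.

\begin{rem}
The comparison of the two steps is made within the cost model of~\cite{GLM}. The sampler of~\cite{GLM2} inverts $t\mapsto t^{-1/\alpha}f(t)$, so in practice the random line calls for a scalar root search even when $c$ is constant. We make no claim about observed running times.
\end{rem}

\section{Sampling a subordinator stopped at an exponential time}\label{sec:line}

The processes $S$, $Y$ and $Z$ are right-continuous and strictly increasing. Hence, for each of them and any boundary $g$,
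\begin{equation}\label{eq:cross}
t\ges\tau_g^X\quad\Longleftrightarrow\quad X_t\ges g(t).
\end{equation}

Given $S$, \emph{mark} its jumps independently, a jump of size $x$ with probability $1-\me^{-x/c_0}$. The jumps of $Q$ and the marked and unmarked jumps of $S$ form a Poisson random measure $\Pi$. Stopping times refer to its filtration. Let $\gamma$ be the time of the first marked jump. Let $D$ and $J$ be the time and size of the first jump of $Q$.

Suppose that certain kinds of points of $\Pi$ are declared to be \emph{alarms}, so that the number $A_t$ of alarms in $(0,t]$ is a Poisson process of finite rate $a\ges0$. We call a step \emph{admissible with alarm rate $a$} if, for every boundary $b$ with $b(0)\les\mK$, its output has the law of $(\sigma_b,Z_{\sigma_b-},Z_{\sigma_b})$ for a stopping time $\sigma_b$ such that
\begin{equation}\label{eq:adm}
0<\sigma_b\les\tau_b^Z,\qquad\text{and}\qquad \sigma_b=\tau_b^Z\ \text{ unless there is an alarm at time }\sigma_b .
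\end{equation}

\begin{prop}\label{prop:line}
Algorithm~\ref{alg:line} is admissible with an alarm rate $a\les\Lambda_r+\psi+\mu$.
\end{prop}

\begin{proof}
Let the alarms be the jumps of $Q$ and the jumps of $S$ that are marked or larger than $r$. Their rate is
\[
a=\Lambda_r+\int_{(0,r]}(1-\me^{-x/c_0})\,\nu_q(\md x)+\mu\les\Lambda_r+\psi+\mu .
\]
Put $\sigma:=\min\{\tau_b^S,\gamma,D\}>0$. Before time $\sigma$ we have $Q=0$ and $S<b\les r$, so $Z=S<b$. Thus $\sigma\les\tau_b^Z$. If there is no alarm at $\sigma$, then $\sigma=\tau_b^S$ and $Z_\sigma=S_\sigma\ges b(\sigma)$. This proves~\eqref{eq:adm}.

Let $\ell(t):=c_0(E-\Lambda_rt)^+$, with $E$ independent of $S$. By~\eqref{eq:cross}, and because $S$ is the sum of its jumps,
\[
\p[\tau_\ell^S>t\,|\,S]
=\p[E>\Lambda_rt+S_t/c_0\,|\,S]
=\me^{-\Lambda_rt}\prod_{s\les t}\me^{-(S_s-S_{s-})/c_0}
=\p[\min\{\gamma,D\}>t\,|\,S].
\]
So $(S,\tau_\ell^S)$ has the same law as $(S,\min\{\gamma,D\})$. Since $\tau_f^S=\min\{\tau_b^S,\tau_\ell^S\}$, line~\ref{line:call} of the algorithm samples $(\sigma,S_{\sigma-},S_\sigma)$.

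We know that $Z_{\sigma-}=S_{\sigma-}$, so it remains to recover $Z_\sigma$. Almost surely, $D$ is neither $\tau_b^S$ nor a jump time of $S$. There are two cases.
\begin{itemize}
\item If $\sigma=D$, then $S_{\sigma-}=S_\sigma<b(\sigma)$, so the test in line~\ref{line:insert} succeeds. Here $Z_\sigma=S_{\sigma-}+J$, and $J$ is independent of $(S,\gamma,D)$.
\item If $\sigma<D$, then $S$ jumps at $\sigma$ or $S_\sigma\ges b(\sigma)$, so that test fails. Here $Z_\sigma=S_{\sigma-}$ if the jump of $S$ exceeds $r$, and $Z_\sigma=S_\sigma$ otherwise.
\end{itemize}
In both cases, lines~\ref{line:delete} and~\ref{line:insert} produce $Z_\sigma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Consider any admissible step with alarm rate $a$. Write $\tau:=\tau_c^Z$ and $m:=1+c_0/h$, and let $M$ be the number of passes through the loop of Algorithm~\ref{alg:main}.

\subsection{Algorithm~\ref{alg:main} is exact}\label{sec:exact}

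Set $t_0:=0$. As long as $t_{n-1}<\tau$, define the boundary
\[
b_n(t):=\min\{(c(t_{n-1}+t)-Z_{t_{n-1}})^+,h\},
\]
and let $t_n-t_{n-1}$ be the stopping time $\sigma_{b_n}$ of the measure $\Pi$ shifted by $t_{n-1}$. By the strong Markov property, the successive states $(T,U,V)$ of the algorithm have the same joint law as the triplets $(t_n,Z_{t_n-},Z_{t_n})$. We identify the two sequences.

By~\eqref{eq:adm}, we have $Z<c$ on $[t_{n-1},t_n)$, so $t_n\les\tau$. By~\eqref{eq:cross}, the loop stops exactly when $t_n=\tau$, and its output is then $\chi_c^Z$. If $t_n<\tau$, then~\eqref{eq:adm} shows that either there is an alarm at $t_n$ or $Z_{t_n}-Z_{t_{n-1}}\ges h$. The latter happens at most $c_0/h$ times, because $Z<c_0$ before $\tau$. Therefore
\begin{equation}\label{eq:count}
M\les m+A_\tau<\infty\qquad\text{a.s.},
\end{equation}
and the algorithm is exact.

\subsection{Running time of Algorithm~\ref{alg:main}}\label{sec:cost}

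\begin{lem}\label{lem:cost}
Let $p\ges1$. Suppose that the cost of one pass has $L^p$-norm at most $C_p$ for every boundary $b$ with $b(0)\les\mK$. Then
\[
\|\mT\|_p\les6p\,C_pL,\qquad\text{where}\quad L:=m+2a/\psi .
\]
\end{lem}

\begin{proof}
We first show that $\p[M\ges n]\les2\me^{1-n/L}$. This is trivial for $n<L$, so let $n\ges L$ and put $t:=n/(L\psi)$. Recall that $\E[\me^{-Z_t/c_0}]=\me^{-\psi t}$ and $\E[\me^{A_t}]=\me^{(\me-1)at}\les\me^{2at}$. By~\eqref{eq:count} and Markov's inequality,
\[
\p[M\ges n]\les\p[Z_t\les c_0]+\p[A_t\ges n-m]
\les\me^{1-\psi t}+\me^{2at+m-n}
=\me^{1-n/L}+\me^{m(1-n/L)}\les2\me^{1-n/L}.
\]
Let $R_n$ be the cost of the $n$th pass. The event $\{M\ges n\}$ and the boundary $b_n$ are determined before that pass begins. Minkowski's inequality therefore gives
\[
\|\mT\|_p\les\sum_{n\ges1}\big\|R_n\mathbf 1_{\{M\ges n\}}\big\|_p
\les C_p\sum_{n\ges1}\p[M\ges n]^{1/p}
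\les2\me\,C_p\sum_{n\ges1}\me^{-n/(pL)}\les6p\,C_pL.\qedhere
\]
\end{proof}

It remains to express $L$ in terms of the parameters.

\begin{lem}\label{lem:psi}
We have $\mu/\psi\les m\rho^\alpha/(1-\rho^\alpha)$ and $\psi\ges(\psi_0+\vartheta\Upsilon)/\me$.
\end{lem}

\begin{proof}
For the first claim, we may assume $r<\infty$. The substitution $x=y/\rho$ gives $\mu\les\rho^\alpha\nu_q((h,\infty))$, that is, $(1-\rho^\alpha)\mu\les\rho^\alpha\nu_q((h,r])$. Moreover, $\psi\ges(1-\me^{-h/c_0})\nu_q((h,r])\ges\nu_q((h,r])/m$.

For the second, let $w:=\min\{1/q,r_0,1\}$, so that $\Upsilon\les u_0w/2$. On $(0,w]$ we have $1-\me^{-u_0x}\ges u_0x/2$, $\me^{-qx}\ges1/\me$ and $x^{-\alpha}\ges1$. Since $1/c_0\ges u_0$,
\[
\psi\ges\psi_0+\int_0^w(1-\me^{-u_0x})\,\nu_q(\md x)\ges\psi_0+\vartheta u_0w/(2\me)\ges\psi_0+\vartheta\Upsilon/\me.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main} for Algorithm~\ref{alg:line}}]
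Exactness follows from Proposition~\ref{prop:line} and Subsection~\ref{sec:exact}. Since $a\les\Lambda_r+\psi+\mu$ and $m\ges1$, the first part of Lemma~\ref{lem:psi} gives
\begin{equation}\label{eq:L}
L\les m+2+\frac{2\Lambda_r}{\psi}+\frac{2m\rho^\alpha}{1-\rho^\alpha}
\les\frac{2\Lambda_r}{\psi}+\frac{3m}{1-\rho^\alpha}.
\end{equation}
A pass consists of one call to FPTS-Alg with $f(0)\les\mK$, at most one draw of $J$, and a bounded number of other operations. So $C_1\les\kappa\mT_0$ and every $C_p$ is finite. Lemma~\ref{lem:cost} now gives all the moments and~\eqref{eq:better}. The second part of Lemma~\ref{lem:psi} turns~\eqref{eq:better} into~\eqref{eq:main}.
\end{proof}

\subsection{The original step}\label{sec:original}

To apply the same argument to Algorithm~\ref{alg:old}, we only have to check its two subroutines.

\medskip\noindent\emph{Line~\ref{line:Y}.} The corrected subroutine is Algorithm~\ref{alg:main} itself, applied to the process $Y$ and the boundary $b$. Its step calls FPTS-Alg and deletes the crossing jump if it exceeds $r$. This step is admissible for $Y$, with $\sigma_b=\tau_b^S$ and with the jumps of $S$ larger than $r$ as alarms, because $Y=S$ before $\tau_b^S$. So the subroutine is exact. Its alarm rate is $\mu$, there is no compound Poisson part, and $b(0)\les h$. Hence~\eqref{eq:L} gives $L\les6/(1-\rho^\alpha)$. By Lemma~\ref{lem:cost}, its cost has mean at most $\kappa\mT_0/(1-\rho^\alpha)$ and moments bounded uniformly in $b$.

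\medskip\noindent\emph{Line~\ref{line:W}.} We follow~\cite[Sec.~3]{GLM}. Let $t=D$ and $s=b(D)\in(0,\mK]$ be fixed. The variable $S_t-Y_t$ is independent of $Y_t$ and is either $0$ or larger than $r$. So $\mL(Y_t\,|\,Y_t<s)=\mL(S_t\,|\,S_t<s)$. The density of $S_t$ is proportional to $\me^{-qx}$ times the stable density (the case $q=0$). The sampler thus draws a stable variable $W$ conditioned on $W<s$, and accepts it with probability $\me^{-qW}\ges\me^{-q\mK}$.

Put $\theta:=\vartheta\Gamma(1-\alpha)/\alpha$ and $\beta:=\alpha/(1-\alpha)$. By Kanter's representation~\cite{Kanter}, the stable variable has the law of $(\theta t)^{1/\alpha}(\varphi(\xi)/E)^{1/\beta}$, where $\xi$ is uniform on $(0,1)$, $E\sim\Exp(1)$ is independent of $\xi$, and
\[
\varphi(u):=\left(\frac{\sin(\alpha\pi u)^\alpha\sin((1-\alpha)\pi u)^{1-\alpha}}{\sin(\pi u)}\right)^{1/(1-\alpha)}.
\]
It is below $s$ if and only if $E>z\varphi(\xi)$, where $z:=(\theta t)^{\beta/\alpha}s^{-\beta}$. Given this event, $\xi$ has density proportional to $g:=\me^{-z\varphi}$, and $E-z\varphi(\xi)$ is an independent $\Exp(1)$ variable. Euler's product for the sine gives
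\[
\log\frac{\varphi(u)}{\varphi(0+)}=\sum_{k\ges1}w_ku^{2k},\qquad
w_k:=\frac{\zeta(2k)}{k}\cdot\frac{1-\alpha^{2k+1}-(1-\alpha)^{2k+1}}{1-\alpha}>0 .
\]
So $\varphi$ is increasing and convex, and $g$ is decreasing and log-concave. For any such $g$, given a point $x$ with $g(x)\ges g(0+)/4\ges g(2x)$, Devroye's rejection method~\cite{Devroye} has rounds of constant cost that succeed with probability at least $1/5$.\footnote{Here $g=0$ on $[1,\infty)$. The search for $x$ is not charged in~\cite{GLM}, but it too can be done at bounded cost. We have $w_1=\pi^2\alpha/2$ and $w_k\les\pi^2\alpha$. So on $(0,1/2]$ the function $\log(g(0+)/g(u))$ is within absolute constant factors of $yu^2$, where $y:=z\alpha\varphi(0+)$. A search by halving or doubling from $\min\{1/2,y^{-1/2}\}$ therefore has bounded length.} The cost of drawing $W$ is thus at most a constant times a geometric variable with mean at most $5\me^{q\mK}$.

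\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main} for Algorithm~\ref{alg:old}}]
Take $\sigma_b:=\min\{\tau_b^Y,D\}$ and let the alarms be the jumps of $Q$. Then~\eqref{eq:adm} holds. Since $D$ is independent of $Y$ and $\{\tau_b^Y>t\}=\{Y_t<b(t)\}$, the step returns $(\sigma_b,Z_{\sigma_b-},Z_{\sigma_b})$ in law. It is therefore admissible with $a=\Lambda_r$, and Algorithm~\ref{alg:main} is exact. By the above, every $C_p$ is finite and $C_1\les\kappa(\mT_0/(1-\rho^\alpha)+\me^{q\mK})$. Lemma~\ref{lem:cost} with $L=m+2\Lambda_r/\psi$, together with Lemma~\ref{lem:psi}, gives the moments and~\eqref{eq:main}.
\end{proof}

\appendix
\section{Why are the two corrections necessary?}\label{app}

\emph{Restarting creates a bias.} Let $r<\infty$ and $b\les r$. The routine~\cite[Alg.~2]{GLM} draws independent copies of $\chi_b^S$ and returns the first whose crossing jump is at most $r$. Let $\eta$ be the time of the first jump of $S$ larger than $r$. It is exponential with rate $\mu>0$ and independent of $Y$, and $\tau_b^S=\min\{\tau_b^Y,\eta\}$. A draw is accepted exactly when $\tau_b^Y<\eta$, and then $\chi_b^S=\chi_b^Y$. So the output $\chi$ satisfies, for measurable $F\ges0$,
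\[
\E[F(\chi)]=\frac{\E\big[F(\chi_b^Y)\,\me^{-\mu\tau_b^Y}\big]}{\E\big[\me^{-\mu\tau_b^Y}\big]}.
\]
Now take $\lambda_r=0$ and $c\equiv c_0\les r\rho$. Then $Z=Y$, and~\cite[Alg.~1]{GLM} returns this $\chi$ with $b=c$. The time $\tau_c^Y$ is not constant: it is positive, and it can be arbitrarily small because of the jumps with size in $(c_0,r]$. Hence the returned time has mean strictly less than $\E[\tau_c^Z]$. The algorithm also fails to be exact for all small $\Lambda_r>0$, since the output law and the target law both converge in total variation as $\Lambda_r\to0$.

\medskip\noindent\emph{The term $+1$ cannot be dropped.} Take $q=0$, $\vartheta=r=1$, $\alpha=\rho=1/2$, $\lambda_r=\varepsilon\delta_1$ and $c\equiv\varepsilon$. Then $r_0=1$ and $\Upsilon=1/(2+2\varepsilon)$. Without the term $+1$, the last factor in~\eqref{eq:main} is at most $4\varepsilon+2\varepsilon^2$. The first factor stays bounded as $\varepsilon\to0$, since one value of $\mT_0$ serves for all $\mK\les1$. The bound would therefore tend to $0$, although the algorithm always calls FPTS-Alg at least once. The argument in~\cite[Sec.~5.2]{GLM} in fact produces $\lceil c_0/(r\rho)\rceil$, and the ceiling is lost in its last display.

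\end{document}
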